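\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\begin{document}

\title{On functional determinants of two-dimensional matrix Schr\"odinger operators with multiple zero modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Falco, Fedorenko and Gruzberg expressed the determinant of a one-dimensional matrix Schr\"odinger operator, with its zero eigenvalues removed, through solutions of the homogeneous equation. We obtain formulas of this kind in two dimensions, without assuming radial symmetry, separation of variables or self-duality. We treat all $r\times r$ operators $O$ on the sphere that have a family of zero modes with unit density matrix and vanishing current. These include the fluctuation operator of every classical solution, stable or not, of every sigma model whose target is a compact symmetric space. For any number of zero modes, we prove that $\Det' O$ is the product of the determinant of their overlaps, a finite determinant of B\'ezout type, and the exponential of an explicit local action. All constants are determined. For solutions of finite uniton number on surfaces of any genus, we reduce $\Det' O$ to Dolbeault determinants and a finite period matrix. The overlaps cancel against the Jacobian of the collective coordinates. As an application we find the exact one-loop measure of unitons of any degree in the $SU(2)$ principal chiral model.
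\end{abstract}

\tableofcontents

\section{Introduction}

The one-loop weight of a saddle point of a functional integral is given by the determinant of a differential operator $O$. If the saddle point breaks continuous symmetries, $O$ has zero modes, and one needs the determinant $\Det' O$ from which the zero eigenvalues have been removed. The spectrum is rarely available, so one looks for formulas that do not use it.

In one dimension such formulas go back to Gel'fand and Yaglom~\cite{GY} and Forman~\cite{Forman}. A single zero mode was treated by McKane and Tarlie~\cite{MT} and by Kirsten and McKane~\cite{KM}. Falco, Fedorenko and Gruzberg~\cite{FFG} treated $r\times r$ operators with several zero modes $\psi_i$. When there are enough zero modes, their answer contains nothing else. For example, a periodic operator with $2r$ zero modes has
\begin{equation}
\Det' O\propto\det\ip{\psi}{\psi}\,\big/\,|\text{Wronskian of }\psi_1,\dots,\psi_{2r}|^2 ,
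\label{FFG}
\end{equation}
where $\ip\psi\psi$ is the matrix of overlaps. They showed that the overlaps cancel in instanton calculations, and they left the case of partial differential operators as an open problem.

Much less is known in that case. A radial operator splits into infinitely many one-dimensional problems~\cite{DK}; see~\cite{Carosi} for a recent discussion of zero modes. Gluing formulas~\cite{Forman,BFK} need no symmetry, but they lead to another infinite determinant on a hypersurface. Exact results for non-radial backgrounds were found by Fateev, Frolov and Schwarz~\cite{FFS} and by Berg and L\"uscher~\cite{BL} for self-dual instantons of sigma models. There $O$ has the form $\db^\dagger\db$, and its determinant is fixed by anomalies. Kalvin and Kokotov~\cite{KK} computed the determinant of the Laplacian, without a potential, on branched covers of the round sphere.

Sigma models also have many solutions that are not self-dual, such as those of Din and Zakrzewski~\cite{DZ} and the unitons of Uhlenbeck~\cite{Uhl}. They have attracted renewed interest in the theory of resurgence~\cite{DD,CDU}. Their fluctuation operators have negative modes, so they cannot be written as $\db^\dagger\db$. Negative and zero modes were counted for rational maps in~\cite{MR,EK}, and very recently for all solutions of finite uniton number by Chen, Huang and Xu~\cite{CHX}. To our knowledge, the determinants have not been computed for such solutions in the absence of a continuous symmetry.

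In this paper we compute them. More generally, we solve the problem posed in~\cite{FFG} for all operators on the sphere whose zero modes satisfy the balance condition~\eqref{balanced}. The main result is Eq.~\eqref{main}. Like~\eqref{FFG}, it is a finite expression built from the zero modes. It remains valid when there are accidental zero modes that do not come from a symmetry. It follows from Eq.~\eqref{general}, which holds in any genus. A fully explicit special case is Eq.~\eqref{rational}, for the linearized Liouville operator of an arbitrary rational function.

The method is to exhibit $O$, up to an operator of finite rank, as a Schur complement of a free Laplacian with more components. The splitting of a flat bundle that makes this possible is not new. It comes from the theory of harmonic maps~\cite{EW,Uhl,Segal}, and~\cite{CHX} uses it to reduce the Morse index to a finite period form. Compressing a free Green function by a projector is familiar from Yang--Mills instantons~\cite{CFTG}. The idea of fixing a constant by a large mass expansion is taken from~\cite{BFK}. Our contribution is the determinant identity and its explicit evaluation.

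Section~\ref{s:det} fixes the definitions, and section~\ref{s:split} constructs the splitting. Section~\ref{s:closed} treats closed surfaces, and section~\ref{s:sphere} the round sphere. Other metrics are covered in section~\ref{s:metric}. Section~\ref{s:inst} applies the results to instanton calculations, and section~\ref{s:concl} concludes.

\section{Functional determinants and balanced zero modes}\label{s:det}

Let $\Sigma$ be a closed connected Riemann surface with metric $\rho|dz|^2$, area element $dA=\rho\,d^2z$ and Gauss curvature $K$. We consider Schr\"odinger operators
\begin{equation}
O=-\nabla^2+V
\label{O}
\end{equation}
on a Hermitian bundle $E$ of rank $r$. The connection $\nabla$ is unitary, the potential $V$ is Hermitian, and both are smooth. Real operators are complexified. For sections and for one-forms of pure type we use the inner products
\begin{equation}
\ip fg=\int f^\dagger g\,dA,\qquad
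\ip{f\,dz}{g\,dz}=\ip{f\,d\bar z}{g\,d\bar z}=4\int f^\dagger g\,d^2z .
\end{equation}
With this normalization the Laplacian of a flat bundle is $\Delta=-4\rho^{-1}\partial_z\partial_{\bar z}=\db^\dagger\db=\partial^\dagger\partial$.

We write $\Det=e^{-\zeta'(0)}$ for zeta-regularized determinants and $\det$ for finite or Fredholm determinants. A prime means that zero eigenvalues are omitted, and an empty determinant equals $1$. The following facts are standard~\cite{Gilkey,Voros}. For any operator~\eqref{O} and any smooth endomorphism $f$,
\begin{equation}
\Tr (fe^{-tO})=\frac1{4\pi t}\int\tr f\,dA+\frac1{4\pi}\int\tr\big[f(K/3-V)\big]dA+\mathcal O(t).
\label{heat}
\end{equation}
Write this as $a_0/t+a_1+\mathcal O(t)$ when $f=1$. For large positive $\mu$,
\begin{align}
\partial_\mu^2\ln\Det(O+\mu)&=-\Tr(O+\mu)^{-2},\label{second}\\
\ln\Det(O+\mu)&=-a_0\mu(\ln\mu-1)+a_1\ln\mu+o(1).\label{large}
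\end{align}
Note that~\eqref{large} has no constant term. The function $\Det(O+\mu)$ is entire in $\mu$. If $O$ has $n$ zero modes, it vanishes to order $n$ at the origin, and
\begin{equation}
\Det' O=\lim_{\mu\to0}\mu^{-n}\Det(O+\mu).
\label{prime}
\end{equation}
Negative eigenvalues are thus included with their signs.

We call $O$ \emph{balanced} if it has zero modes, collected as the columns of a matrix $\Psi=(\psi_1,\dots,\psi_{m_0})$, such that at every point
\begin{equation}
\Psi\Psi^\dagger=1,\qquad(\nabla\Psi)\Psi^\dagger=0 .
\label{balanced}
\end{equation}
These zero modes need not span the kernel. For a real scalar operator and real $\psi_i$, the condition is simply $\sum_i\psi_i^2=1$.

The basic example is the fluctuation operator of a classical solution $\Sigma\to\mathcal M$ of a sigma model, where $\mathcal M$ is a compact symmetric space. Killing fields of $\mathcal M$ restrict to zero modes. Take a basis of the isometry algebra that is orthonormal for an invariant inner product inducing the metric. The sums in~\eqref{balanced} do not depend on this basis, so at a given point we may adapt it to the Cartan decomposition. Some of the Killing fields then vanish at the point. The others form an orthonormal frame there and have zero covariant derivative. Hence~\eqref{balanced} holds.

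\section{Homogeneous equations and Uhlenbeck's theorem}\label{s:split}

Let $H$ be a flat Hermitian bundle, and let $E\subset H$ be a subbundle with orthogonal projector $P$. The quadratic form
\begin{equation}
\ip{s}{Os}=\int\big(|P\,ds|^2-|(1-P)\,ds|^2\big)dA
\label{form}
\end{equation}
defines an operator of type~\eqref{O} on $E$. Here $|\cdot|$ is the Riemannian norm. We say that $O$ has a \emph{Frenet splitting} if it has the form~\eqref{form} and there is an orthogonal decomposition
\begin{equation}
H=X\oplus E\oplus Y,\qquad \partial_{\bar z}X\subset X,\quad\partial_zY\subset Y,\quad\partial_zX\perp Y .
\label{frenet}
\end{equation}
These conditions refer to local sections. Differentiating the orthogonality relations gives
\begin{equation}
\partial_zE\perp X,\qquad\partial_{\bar z}E\perp Y,\qquad\partial_{\bar z}Y\perp X .
\label{frenet2}
\end{equation}
A parallel section of $H$ that lies in $X$ or $Y$ can be split off without changing $O$. We always assume that this has been done.

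Every balanced operator on the sphere has a Frenet splitting. We recall the construction, which is Segal's Grassmannian model~\cite{Segal}; compare Lemma~2.5 of~\cite{CHX}.

By~\eqref{balanced}, $\Psi^\dagger$ embeds $E$ isometrically in $\mathbb C^{m_0}$, with projector $P=\Psi^\dagger\Psi$. In $d(\Psi^\dagger s)=\Psi^\dagger\nabla s+(\nabla\Psi)^\dagger s$, the first term lies in $E$ and the second in $E^\perp$. The divergence of the second equation in~\eqref{balanced}, together with $\nabla^2\Psi=V\Psi$, gives $V=-\nabla\Psi\cdot(\nabla\Psi)^\dagger$. Thus $O$ has the form~\eqref{form}. Moreover,
\[
\Delta P=-2\Psi^\dagger V\Psi-2(\nabla\Psi)^\dagger\cdot\nabla\Psi
\]
commutes with $P$. This says that $\tau=2P-1$ is a harmonic map into $U(m_0)$.

Put $A=-\frac12\tau\,d\tau$. It exchanges $E$ and $E^\perp$, while $\nabla^0=d-A$ preserves both. Uhlenbeck's theorem~\cite{Uhl} states that, for a harmonic map of the sphere, the equation
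\begin{equation}
T_\lambda^{-1}dT_\lambda=(\lambda^{-1}-1)A_z\,dz+(\lambda-1)A_{\bar z}\,d\bar z,\qquad T_\lambda(z_0)=1,
\label{T}
\end{equation}
has a global solution that is unitary for $|\lambda|=1$ and is a Laurent polynomial in $\lambda$. Let its powers lie between $-\ell$ and $\ell$. In higher genus we say that the uniton number is finite if such a solution exists, and what follows then applies as well.

Uniqueness in~\eqref{T} gives $T_{-\lambda}=\tau(z_0)T_\lambda\tau$. Define subspaces of $L^2(S^1,\mathbb C^{m_0})$, with the normalized measure on $S^1$, by
\[
E_j(z)=\lambda^jT_\lambda(z)E(z)\quad(j\text{ even}),\qquad E_j(z)=\lambda^jT_\lambda(z)E^\perp(z)\quad(j\text{ odd}).
\]
They are mutually orthogonal. Their sum is the space of all $f$ with $f(-\lambda)=\tau(z_0)f(\lambda)$, so it does not depend on $z$. Also $E_j(z)\perp E_{j'}(z_0)$ for $|j-j'|>\ell$. Hence $E_{j'}(z_0)$ lies in $\bigoplus_{j>0}E_j(z)$ if $j'>\ell$, and in $\bigoplus_{j<0}E_j(z)$ if $j'<-\ell$. It follows that
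\[
H=\bigoplus_{|j|\le\ell}E_j(z_0),\qquad X=H\cap\bigoplus_{j>0}E_j,\qquad Y=H\cap\bigoplus_{j<0}E_j
\]
give a smooth decomposition $H=X\oplus E_0\oplus Y$ of a fixed finite-dimensional space. Finally,
\[
d(T_\lambda s)=T_\lambda\big(\nabla^0s+\lambda^{-1}A_zs\,dz+\lambda A_{\bar z}s\,d\bar z\big).
\]
This shows that $\partial_zE_j\subset E_j\oplus E_{j-1}$ and $\partial_{\bar z}E_j\subset E_j\oplus E_{j+1}$, which implies~\eqref{frenet}. It also shows that the isometry $s\mapsto T_\lambda s$ from $E$ to $E_0$ preserves both terms of~\eqref{form}.

Often the splitting can be written down directly. Let $\gamma(z)$ be a polynomial curve spanning $\mathbb C^{r+1}$, and let $\mathcal F_j$ be its osculating flag, generically spanned by $\gamma,\dots,\gamma^{(j-1)}$. Take for $H$ the traceless matrices, for $X$ those that map each $\mathcal F_j$ into $\mathcal F_{j-1}$, and $Y=X^\dagger$. Then~\eqref{frenet} follows from $\partial_{\bar z}\mathcal F_j\subset\mathcal F_j$ and $\partial_z\mathcal F_j\subset\mathcal F_{j+1}$. The bundle $E$ consists of matrices that act by scalars $s_j$ on $\mathcal F_j\ominus\mathcal F_{j-1}$, with $\sum s_j=0$. The form~\eqref{form} becomes
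\begin{equation}
\sum_{j=1}^{r+1}\int|\nabla s_j|^2dA-4\sum_{j=1}^r\int e^{u_j}|s_j-s_{j+1}|^2d^2z,\qquad
e^{u_j}=\partial_z\partial_{\bar z}\ln|\gamma\wedge\dots\wedge\gamma^{(j-1)}|^2 .
\end{equation}
This is the linearized $SU(r+1)$ Toda system, an $r\times r$ operator with a real non-radial potential. Our results apply to it as well.

\section{Closed surfaces}\label{s:closed}

In this section $O$ is any operator with a Frenet splitting. The flat bundle $H$ may have holonomy. On a torus this allows twisted boundary conditions.

\subsection{Block form of the free Laplacian}

For sections $x$, $y$, $s$ of $X$, $Y$, $E$ put
\begin{equation}
D(x,y)=(\db x,\partial y),\qquad\theta s=\big((1-P)\db s,\,(1-P)\partial s\big).
\end{equation}
By~\eqref{frenet} and~\eqref{frenet2}, both operators take values in $\Omega^{0,1}(X)\oplus\Omega^{1,0}(Y)$. The operator $\theta$ has order zero, and $\theta^\dagger\theta=-2V$. We compute the matrix elements of $\Delta$ involving $X$ from $\db^\dagger\db$, and those involving $Y$ from $\partial^\dagger\partial$. The block between $X$ and $Y$ vanishes because $\partial_zX\perp Y$. With respect to $(X\oplus Y)\oplus E$ we obtain
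\begin{equation}
\Delta=\begin{pmatrix}D^\dagger D&D^\dagger\theta\\ \theta^\dagger D&O+\theta^\dagger\theta\end{pmatrix},
\qquad D^\dagger D=\Delta_X\oplus\Delta_Y .
\label{block}
\end{equation}
Here $\Delta_X$ and $\Delta_Y$ are the Dolbeault Laplacians of $\db$ on $X$ and of $\partial$ on $Y$. They are invertible, because a holomorphic or antiholomorphic section of $H$ lies in $\ker\Delta$ and is therefore parallel.

The Schur complement of the upper left block of $\Delta+\mu$ is
\begin{equation}
N(\mu)=O+\mu+R(\mu),\qquad
R(\mu)=\theta^\dagger\theta-\theta^\dagger DW(\mu)=\mu\,\theta^\dagger(DD^\dagger+\mu)^{-1}\theta,
\label{schur}
\end{equation}
where $W(\mu)=(D^\dagger D+\mu)^{-1}D^\dagger\theta$. The operators $W$ and $R$ have orders $-1$ and $-2$, and $\partial_\mu R=W^\dagger W$. Recall that on a surface an operator of order $-2$ is Hilbert--Schmidt, and one of order $-3$ is of trace class.

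\subsection{No zero modes: the shifted operator}

Take $\mu$ large, and put $Q=(O+\mu)^{-1}$ and $\Delta_0=D^\dagger D\oplus O$. Since $RQ$ is of trace class, $NQ=1+RQ$ has a Fredholm determinant. Using $N^{-1}RQ=Q-N^{-1}$ we find
\begin{equation}
\partial_\mu\ln\det(NQ)=\Tr(WN^{-1}W^\dagger)+\Tr(N^{-1}-Q)=\Tr\big[(\Delta+\mu)^{-1}-(\Delta_0+\mu)^{-1}\big].
\label{dlog}
\end{equation}
For the last step, note that the difference of resolvents has order $-3$. By the block inversion formula, its diagonal blocks are $WN^{-1}W^\dagger$ and $N^{-1}-Q$. Equations~\eqref{second} and~\eqref{dlog} show that
\[
\Phi(\mu)=\ln\Det(\Delta+\mu)-\ln\Det(\Delta_0+\mu)-\ln\det(NQ)
\]
satisfies $\Phi''=0$.

We determine $\Phi$ from the limit $\mu\to\infty$. By~\eqref{schur} we have $\|R\|\le\|\theta\|^2$, and by~\eqref{heat} we have $\Tr Q^2=\mathcal O(\mu^{-1})$. Therefore $\ln\det(NQ)=\Tr RQ+\mathcal O(\mu^{-1})$. Next,
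\[
\theta^\dagger(DD^\dagger+\mu)^{-1}=Q\theta^\dagger+Q\,(O\theta^\dagger-\theta^\dagger DD^\dagger)(DD^\dagger+\mu)^{-1}.
\]
The operators $O$ and $DD^\dagger$ have the same scalar principal symbol. So $O\theta^\dagger-\theta^\dagger DD^\dagger$ has order one, and its product with $(DD^\dagger+\mu)^{-1}$ has norm $\mathcal O(\mu^{-1/2})$. Hence $\Tr RQ=\mu\Tr(\theta^\dagger\theta Q^2)+\mathcal O(\mu^{-1/2})$. By~\eqref{heat} this tends to
\begin{equation}
\kappa=\frac1{4\pi}\int\tr\theta^\dagger\theta\,dA=-\frac1{2\pi}\int\tr V\,dA=\deg Y-\deg X .
\label{kappa}
\end{equation}
The last equality is the Chern--Weil formula for the subbundles $X$ and $Y$ of a flat bundle.

The coefficients $a_0$ of $\Delta$ and $\Delta_0$ agree, so~\eqref{large} gives $\Phi=\mathrm{const}\cdot\ln\mu-\kappa+o(1)$. An affine function with this behavior is the constant $-\kappa$. Thus
\begin{equation}
\Det(O+\mu)=\frac{e^{\kappa}\,\Det(\Delta+\mu)}{\Det(D^\dagger D+\mu)\,\det(NQ)} .
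\label{shifted}
\end{equation}

\subsection{An arbitrary number of zero modes}

We now let $\mu\to0$. The space $\mathcal K=\ker D^\dagger=\mathcal K_X\oplus\mathcal K_Y$ is finite-dimensional. Let $C$ be the restriction of $\theta^\dagger$ to $\mathcal K$. By~\eqref{schur},
\begin{equation}
N_0\equiv N(0)=O+CC^\dagger,\qquad N(\mu)=N_0+\mu+\mu W(0)^\dagger W(\mu).
\label{N0}
\end{equation}
So $O$ differs from a Schur complement of $\Delta$ by an operator of finite rank. Since $\Delta\ge0$, we have $N_0\ge0$ and $N(\mu)>0$ for $\mu>0$. We factorize
\begin{equation}
\frac1{\det(NQ)}=\frac{\det\big[1-C^\dagger(N_0+\mu)^{-1}C\big]}{\det\big[1+W(0)^\dagger W(\mu)\,\mu(N_0+\mu)^{-1}\big]} .
\label{factor}
\end{equation}
With this substitution, Eq.~\eqref{shifted} extends by analyticity to all $\mu>0$.

By~\eqref{block},
\begin{equation}
\Delta(w,s)=(0,f)\quad\Longleftrightarrow\quad w=-W(0)s,\quad N_0s=f .
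\label{solve}
\end{equation}
Let $v_1,\dots,v_m$ be a basis of the parallel sections of $H$. Taking $f=0$ shows that the $Pv_i$ form a basis of $\ker N_0$. A parallel section $v=(w,Pv)$ satisfies $Dw+\theta Pv=0$, so $C^\dagger Pv=0$. Therefore the $Pv_i$ are zero modes of $O$, and the range of $C$ is orthogonal to $\ker N_0$.

As $\mu\to0$, the operator $\mu(N_0+\mu)^{-1}$ tends to the projector on $\ker N_0$, and $W(0)^\dagger W(\mu)$ tends to $W(0)^\dagger W(0)$. Both limits hold in the Hilbert--Schmidt norm. Since $v_i=(-W(0)Pv_i,Pv_i)$, the denominator of~\eqref{factor} tends to
\begin{equation}
\det\ip vv\,/\det\ip{Pv}{Pv}.
\label{den}
\end{equation}

The matrix in the numerator is
\[
M+\mu\,C^\dagger N_0^{-2}C+\mathcal O(\mu^2),\qquad M=1-C^\dagger N_0^{-1}C .
\]
Here and below, inverses are taken on the orthogonal complement of the kernel. Let $u_j$ be an orthonormal basis of $\ker M$, and put $\chi_j=N_0^{-1}Cu_j$. Then $C^\dagger\chi_j=u_j$ and $O\chi_j=CMu_j=0$. So the $\chi_j$ are independent zero modes, orthogonal to the $Pv_i$. To leading order the numerator equals
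\begin{equation}
\mu^{\dim\ker M}\,{\det}'M\,\det\ip\chi\chi .
\label{num}
\end{equation}
Comparing orders of vanishing in~\eqref{shifted} gives $n=m+\dim\ker M$, so there are no further zero modes.

By~\eqref{solve}, $\chi_j$ differs from $P\Delta^{-1}\theta^\dagger u_j$ by a combination of the $Pv_i$. Adding such a combination does not change the determinant of the overlaps of all zero modes. For the same reason $\ip{u}{Mu}=\ip uu-\ip{\theta^\dagger u}{\Delta^{-1}\theta^\dagger u}$. For $u=(\xi,\eta)\in\mathcal K$, Eqs.~\eqref{frenet} and~\eqref{frenet2} give $\theta^\dagger u=\db^\dagger\xi+\partial^\dagger\eta$, with adjoints taken in $H$. The Hodge decomposition in $H$ then yields
\begin{equation}
\ip u{Mu}=\|\xi_{\rm harm}\|^2+\|\eta_{\rm harm}\|^2-2\operatorname{Re}\ip{\eta}{\partial\Delta^{-1}\db^\dagger\xi},
\label{M}
\end{equation}
where the subscript denotes the harmonic part. This period matrix involves only the free Green function. Combining~\eqref{prime}, \eqref{shifted}, \eqref{den} and~\eqref{num} proves the following.

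\medskip\noindent\textbf{Theorem 1.} \emph{Let $O$ have a Frenet splitting on a closed Riemann surface. Then the sections $Pv_i$ and $P\Delta^{-1}\theta^\dagger u_j$ form a basis $\psi$ of its zero modes, and}
\begin{equation}
\Det' O=e^{\kappa}\,\frac{\Det'\Delta}{\det\ip vv}\;\frac{{\det}'M}{\Det\Delta_X\,\Det\Delta_Y}\;\det\ip\psi\psi .
\label{general}
\end{equation}

\section{The sphere}\label{s:sphere}

We now evaluate every factor in~\eqref{general} on the unit sphere, where $\rho=4/(1+|z|^2)^2$. We write $d\omega=dA/4\pi$. Here $H=\mathbb C^m$, and we take the standard basis for the $v_i$.

\subsection{No zero modes: Dolbeault determinants}

Consider the holomorphic bundle $\bigoplus_{i=1}^{r'}\mathcal O(-k_i)$ with all $k_i\ge1$. Let $h(z)$ be the matrix of a Hermitian metric in the standard frame over $\mathbb C$, and let $\Delta_h=\db^\dagger\db$. For $I=(i,a)$ with $0\le a\le k_i-2$, let $e_I(z)$ be $z^a$ times the $i$th unit vector. By Serre duality the forms $\xi_I=h^{-1}\bar e_I\,d\bar z$ are a basis of $\ker\db^\dagger$. Put
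\begin{equation}
\Gamma[h]_{II'}=\frac{\ip{\xi_I}{\xi_{I'}}}{4\pi}=\frac1\pi\int e_I^Th^{-1}\bar e_{I'}\,d^2z .
\end{equation}
In this notation the anomaly formula for the Quillen metric~\cite{Quillen,BGS} reads
\begin{equation}
\delta\ln\frac{\Det\Delta_h}{\det\Gamma[h]}=-\int\tr\big[h^{-1}\delta h\,(c+d\omega)\big],\qquad
c=-\frac1\pi\partial_{\bar z}(h^{-1}\partial_zh)\,d^2z .
\label{anomaly}
\end{equation}
Its integral is a Wess--Zumino--Witten action. We need the integration constant, so we give the calculation.

Write the Cholesky decomposition
\begin{equation}
h=U^\dagger\Lambda U,\qquad\Lambda=\operatorname{diag}\big((1+|z|^2)^{k_i}e^{\varphi_i}\big),\qquad
\alpha=\Lambda^{1/2}(\partial_{\bar z}U)U^{-1}\Lambda^{-1/2},
\end{equation}
where $U$ is upper triangular with unit diagonal. Define
\begin{equation}
S[h]=\sum_i\Big\{\int\Big[\tfrac12|\nabla\varphi_i|^2-(k_i-1)\varphi_i\Big]d\omega-\tfrac12(k_i-1)^2\Big\}+\frac1\pi\sum_{i<j}\int|\alpha_{ij}|^2d^2z .
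\label{S}
\end{equation}
We show in three steps that
\begin{equation}
\Det\Delta_h=\det\Gamma[h]\;\exp\big\{-4r'\zeta_R'(-1)-S[h]\big\},
\label{dolb}
\end{equation}
where $\zeta_R$ is the Riemann zeta function.

First we remove $U$. Let $\Theta=\operatorname{diag}(1,\dots,r')$, $g_t=t^{-\Theta}\Lambda^{1/2}Ut^{\Theta}$ and $h_t=g_t^\dagger g_t$. These are smooth metrics that join $h_0=\Lambda$ to $h_1=h$. They have the same determinant, and $\alpha_{ij}(t)=t^{j-i}\alpha_{ij}$. The matrix $\hat c=g_tcg_t^{-1}$ is Hermitian, so
\[
t\tr(h_t^{-1}\partial_th_t\,c)=2\operatorname{Re}\tr(\Theta c)-2\tr(\Theta\hat c).
\]
Since $\Theta$ is a holomorphic endomorphism, $\int\tr\Theta c$ does not depend on the metric and equals $-\sum_jjk_j$. The Gauss--Codazzi equations give
\[
\int\hat c_{ii}=-k_i+\frac1\pi\int\Big(\sum_{j>i}|\alpha_{ij}(t)|^2-\sum_{j<i}|\alpha_{ji}(t)|^2\Big)d^2z .
\]
Hence $\int\tr(h_t^{-1}\partial_th_t\,c)=\partial_t\,\pi^{-1}\sum_{i<j}\int|\alpha_{ij}(t)|^2d^2z$. By~\eqref{anomaly}, this produces the last term of~\eqref{S}.

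Second, for a diagonal metric we have $c_{ii}=(\Delta\varphi_i-k_i)\,d\omega$. Integrating~\eqref{anomaly} along $t\varphi_i$ produces the first integral in~\eqref{S}.

Third, let $h=(1+|z|^2)^{b+1}$ with $b\ge0$. The eigenfunctions are monopole harmonics, with eigenvalues $j(j+b)$ of multiplicity $2j+b$ for $j\ge1$; see~\cite{Weis}. The identity $2j^{-s}(j+b)^{-s}=j^{-2s}+(j+b)^{-2s}-[j^{-s}-(j+b)^{-s}]^2$ gives
\[
\zeta(s)=2\zeta_R(2s-1)-\tfrac12\sum_{j=1}^b(2j-b)j^{-2s}-s^2b^2\zeta_R(1+2s)+\mathcal O(s^2).
\]
Therefore
\begin{equation}
\Det\Delta_h=e^{b^2/2-4\zeta_R'(-1)}\prod_{j=1}^bj^{\,b-2j}.
\label{monopole}
\end{equation}
The matrix $\Gamma[h]$ is diagonal with entries $a!\,(b-1-a)!/b!$, and its determinant is exactly the product in~\eqref{monopole}. This proves~\eqref{dolb}.

The case $b=1$ is also the nonzero spectrum of the scalar Laplacian, so
\begin{equation}
\Det'\Delta/\det\ip vv=\big(e^{1/2-4\zeta_R'(-1)}/4\pi\big)^m .
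\label{free}
\end{equation}

\subsection{Matrix operator with any number of zero modes}

The bundles $X$ and $\bar Y$ are holomorphic subbundles of $\mathbb C^m$ without holomorphic sections. By the Birkhoff--Grothendieck theorem,
\[
X\cong\bigoplus_i\mathcal O(-k_i),\qquad\bar Y\cong\bigoplus_j\mathcal O(-k_j'),\qquad k_i,k'_j\ge1 .
\]
The corresponding frames are polynomial matrices $F(z)$ and $G(z)$, whose columns $F_i$ and $G_j$ have degrees $k_i$ and $k_j'$. By~\eqref{kappa}, $\kappa=\sum k_i+\sum k'_j$. We abbreviate $\Gamma_F=\Gamma[F^\dagger F]$ and $\Gamma_G=\Gamma[G^\dagger G]$.

The conditions $X\perp Y$ and $\partial_zX\perp Y$ say that $G^TF=G^TF'=0$. So $G(z)^TF(w)$ is divisible by $(z-w)^2$, and we can define a constant matrix $B$ by
\begin{equation}
\frac{G(z)^TF(w)}{(z-w)^2}=\sum_{J,I}B_{JI}\,e_J(z)\,e_I(w)^T .
\label{B}
\end{equation}
It has $\sum(k'_j-1)$ rows and $\sum(k_i-1)$ columns. We call it the \emph{B\'ezout matrix} and denote its rank by $\nu$. For a vector $x=(x_I)$ define the polynomial
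\begin{equation}
F_x(z)=\sum_{I=(i,a)}x_I\big[z^{-a-1}F_i(z)\big]_+ ,
\label{Fx}
\end{equation}
where $[\,\cdot\,]_+$ discards negative powers. Define $G_y$ in the same way.

We now express $M$ through $B$. As coordinates of $\xi\in\mathcal K_X$ we use the periods $x_I=\ip{\xi_I}{\xi}/4\pi$. As coordinates of $\eta\in\mathcal K_Y$ we use the periods $y_J$ of $\bar\eta$, formed with $G$. Then
\begin{equation}
\|\xi\|^2=4\pi\,x^\dagger\Gamma_F^{-1}x,\qquad\|\eta\|^2=4\pi\,y^\dagger\Gamma_G^{-1}y .
\label{norms}
\end{equation}
Let $t(z)$ be the vector with components $t_i=\sum_ax_{(i,a)}z^{-a-1}$. Let $\beta$ be a smooth function equal to $0$ near the origin and to $1$ near infinity. By Stokes' theorem the form $Ft\,\db\beta$ has periods $x$. Hence $\xi=Ft\,\db\beta+\db s_X$ for some section $s_X$ of $X$.

The sphere has no harmonic one-forms, so $f=\Delta^{-1}\db^\dagger\xi$ solves $\db f=\xi$. The function $\beta Ft-F_x$ is smooth on the whole sphere, including infinity. Therefore
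\begin{equation}
f=\beta Ft-F_x+s_X+\mathrm{const},\qquad Pf=-PF_x+P\,\mathrm{const}.
\label{f}
\end{equation}
Since $G^T$ annihilates $X$ and $\partial_zX$, Cauchy's formula on a large circle gives
\[
G^T\partial_zf=-G^TF_x'=-\oint\frac{dw}{2\pi i}\,\frac{G(z)^TF(w)}{(w-z)^2}\,t(w)=-\sum_J(Bx)_J\,e_J(z).
\]
The projector on $Y$ is $\bar G\,(G^T\bar G)^{-1}G^T$. It follows that $\ip\eta{\partial f}=-4\pi\,y^TBx$, and~\eqref{M} becomes
\begin{equation}
\ip u{Mu}=8\pi\operatorname{Re}\,(y^TBx).
\label{MB}
\end{equation}

Thus $\ker M$ is given by $Bx=0$ and $B^Ty=0$. By~\eqref{f} and its conjugate, the corresponding zero modes are $PF_x$ and $P\overline{G_y}$, up to signs and combinations of the $Pv_i$. Since $m=r+\operatorname{rank}X+\operatorname{rank}Y$, the total number of zero modes is $n=r+\kappa-2\nu$.

By~\eqref{norms} and~\eqref{MB}, the nonzero eigenvalues of $M$ are plus and minus the nonzero singular values of $\bar\Gamma_G^{1/2}B\Gamma_F^{1/2}$. Choose unitary matrices $(\mathbf x_0,\mathbf x_1)$ and $(\mathbf y_0,\mathbf y_1)$ such that the columns of $\mathbf x_0$ span $\ker B$ and those of $\mathbf y_0$ span $\ker B^T$. Then
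\begin{align}
{\det}'M&=(-1)^\nu\,{\det}'(B^\dagger B)\,\det(\mathbf x_1^\dagger\Gamma_F\mathbf x_1)\det(\mathbf y_1^\dagger\Gamma_G\mathbf y_1)\nonumber\\
&=(-1)^\nu\,{\det}'(B^\dagger B)\,\det\Gamma_F\det\Gamma_G\,\det(\mathbf x_0^\dagger\Gamma_F^{-1}\mathbf x_0)\det(\mathbf y_0^\dagger\Gamma_G^{-1}\mathbf y_0).
\label{detM}
\end{align}
The second line is Jacobi's identity for complementary minors.

Theorem~1 uses an orthonormal basis of $\ker M$. If we use instead the basis with periods $\mathbf x_0$ and $\mathbf y_0$, we must divide $\det\ip\psi\psi$ by the Gram determinant of that basis. By~\eqref{norms}, this equals $(4\pi)^{n-m}$ times the last two factors of~\eqref{detM}. The factors $\det\Gamma_F$ and $\det\Gamma_G$ cancel against those in~\eqref{dolb}. With~\eqref{free} we arrive at the main result.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $O$ be an $r\times r$ Schr\"odinger operator on the unit sphere with a Frenet splitting; every balanced operator has one. Let $x$ and $y$ run over orthonormal bases of $\ker B$ and $\ker B^T$. Then the sections $Pv_i$, $PF_x$ and $P\overline{G_y}$ form a basis $\psi$ of the $n=r+\kappa-2\nu$ zero modes, and}
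\begin{equation}
\boxed{\;\Det' O=(-1)^\nu\,e^{\mathcal W}\,{\det}'(B^\dagger B)\,\frac{\det\ip\psi\psi}{(4\pi)^n}\;}
\label{main}
\end{equation}
\emph{where $B$ is defined by~\eqref{B}, $S$ is defined by~\eqref{S}, and}
\begin{equation}
\mathcal W=S[F^\dagger F]+S[G^\dagger G]+\kappa+\frac m2-4r\zeta_R'(-1).
\label{W}
\end{equation}

For sigma models, the count $n=r+\kappa-2\nu$ agrees with Eq.~(1.1) of~\cite{CHX}, with $\nu$ equal to the Morse index.

All data in~\eqref{main} can be recovered from the zero modes $Pv_i$, the columns of $P$, by differentiation and linear algebra. Indeed, suppose that $v\in\mathbb C^m$ is orthogonal at one point to the columns of all $\partial_z^jP$ and $\partial_{\bar z}^jP$, $j\ge0$. Then all pure derivatives of the zero mode $Pv$ vanish there, and the equation $OPv=0$ forces the mixed ones to vanish too. Since $P$ is real analytic, $Pv=0$ and hence $v=0$. So these columns span $H$. The $\bar z$-derivatives lie in $X\oplus E$ and the $z$-derivatives lie in $E\oplus Y$, so they span these two bundles.

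\subsection{Scalar operator of a rational function}

Let $f=p/q$ be a rational function of degree $k\ge1$ in lowest terms, and let $\mathbf u\in\mathbb R^3$ be the unit vector with stereographic coordinate $f$. The linearized Liouville operator is
\begin{equation}
O_f=\Delta-|\nabla\mathbf u|^2=\Delta-\frac{2(1+|z|^2)^2|f'|^2}{(1+|f|^2)^2}.
\label{Of}
\end{equation}
In general its potential has no symmetry. A Frenet splitting is given by
\[
F=(q^2,\sqrt2\,pq,\,p^2)^T,\qquad G=(p^2,-\sqrt2\,pq,\,q^2)^T .
\]
Indeed, $E$ is then spanned by $(\sqrt2\,\bar pq,\,|p|^2-|q|^2,-\sqrt2\,p\bar q)^T/(|p|^2+|q|^2)$, which is $\mathbf u$ in another orthonormal basis of $\mathbb C^3$. We have $m=3$ and $k_1=k'_1=2k$. The B\'ezout matrix is given by
\begin{equation}
\Big(\frac{p(z)q(w)-q(z)p(w)}{z-w}\Big)^2=\sum_{a,b=0}^{2k-2}B_{ab}\,z^aw^b .
\label{Bf}
\end{equation}

To evaluate $S$, put
\[
\varphi=\ln\frac{|p|^2+|q|^2}{(1+|z|^2)^k},\qquad\mathcal I=\int\ln(|p|^2+|q|^2)\,d\omega=k+\int\varphi\,d\omega .
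\]
Let $\Res$ be the resultant of $p$ and $q$, regarded as forms of degree $k$. Since $\Delta\varphi\,d\omega=k\,d\omega-f^*d\omega$, we need $\int\varphi\,f^*d\omega$. This is the average over $w$ of $\sum_i\varphi(z_i)$, where the $z_i$ are the roots of $p_w=(p-wq)/\sqrt{1+|w|^2}$.

Both $\Res$ and $|p|^2+|q|^2$ are invariant under $SU(2)$ rotations of $(p,q)$. Also $\int\ln|z-z_i|^2d\omega=\ln(1+|z_i|^2)$. The product formula for the resultant therefore gives
\[
\sum_i\varphi(z_i)=2\ln|\Res|-k\int\ln|p_w|^2d\omega .
\]
The average of the last integral over $w$ is $\mathcal I-1$. Hence
\begin{equation}
\int|\nabla\varphi|^2d\omega=2k\,\mathcal I-k(k+1)-2\ln|\Res| .
\label{dirichlet}
\end{equation}
Setting $\varphi_1=2\varphi$ in~\eqref{S} gives $S[F^\dagger F]=S[G^\dagger G]=2\mathcal I-2k-\frac12-4\ln|\Res|$. So for every nonconstant rational function,
\begin{equation}
\Det' O_f=(-1)^\nu\,e^{1/2-4\zeta_R'(-1)+4\mathcal I}\;\frac{{\det}'(B^\dagger B)}{|\Res|^8}\;\frac{\det\ip\psi\psi}{(4\pi)^n},\qquad n=4k+1-2\nu .
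\label{rational}
\end{equation}
For $f=z^k$ the matrix $B$ is antidiagonal, with $|\det B|=k!\,(k-1)!$. Thus $B$ is invertible for generic $f$. In that case $\nu=2k-1$, and the only zero modes are the three components of $\mathbf u$.

\subsection{Comparison with known spectra}

For $f=z$ we have $O_f=\Delta-2$, $B=|\Res|=\mathcal I=1$ and $\det\ip\psi\psi=(4\pi/3)^3$. Equation~\eqref{rational} gives $-e^{9/2-4\zeta_R'(-1)}/27$. On the other hand, the positive spectrum of $\Delta-2$ is that of~\eqref{monopole} with $b=3$, which contributes $e^{9/2-4\zeta_R'(-1)}/54$. Multiplying by the single negative eigenvalue $-2$ gives the same number.

The operator $\Delta-6$ tests the non-abelian term in~\eqref{S}. Here $H=\operatorname{Sym}^4\mathbb C^2$ and $\kappa=12$. Put $e=(1,z)^T$. The two columns of $F$ are the symmetrized products of $e^{\otimes3}$ with the unit vectors of $\mathbb C^2$, and $G$ is obtained from $F$ through the invariant bilinear form. Then
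\[
F^\dagger F=G^\dagger G=\tfrac14|e|^4\big(|e|^2+3ee^\dagger\big),\qquad S[F^\dagger F]=\ln4-1,\qquad|\det B|=\tfrac12 .
\]
With $\nu=4$ and $\det\ip\psi\psi=(4\pi/5)^5$, Eq.~\eqref{main} gives $4\cdot5^{-5}e^{25/2-4\zeta_R'(-1)}$. This equals~\eqref{monopole} with $b=5$, multiplied by the product $(-6)(-4)^3$ of the negative eigenvalues.

\section{More general metrics}\label{s:metric}

Multiply the metric by $e^{2\sigma}$ and replace $O$ by $O_\sigma=e^{-2\sigma}O$. The zero modes, the condition~\eqref{balanced} and the splitting do not change. The determinant changes by the usual conformal anomaly~\cite{Polyakov}. Let $\Pi$ be the projector on the zero modes. By~\eqref{heat}, with all quantities taken in the rescaled metric,
\[
\delta\ln|\Det' O_\sigma|=-\frac1{2\pi}\int\delta\sigma\tr(K/3-V)\,dA+2\Tr(\delta\sigma\,\Pi).
\]
The last term is exactly $\delta\ln\det\ip\psi\psi_\sigma$. Under the rescaling $V\,dA$ is invariant, and $K\,dA$ becomes $(K+\Delta\sigma)\,dA$. Integration gives
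\begin{equation}
\frac{\Det' O_\sigma}{\det\ip\psi\psi_\sigma}=\frac{\Det' O}{\det\ip\psi\psi}\,
\exp\Big\{-\frac r{12\pi}\int\big(|\nabla\sigma|^2+2K\sigma\big)dA+\frac1{2\pi}\int\sigma\tr V\,dA\Big\}.
\end{equation}
By uniformization, Theorem~2 therefore covers balanced operators for every smooth metric on the sphere.

\section{Application to instanton calculations: unstable saddle points}\label{s:inst}

Consider a family $\Phi_{\rm cl}(z;t_1,\dots,t_n)$ of solutions of a sigma model on the sphere with a compact symmetric target. Assume that the derivatives $\partial\Phi_{\rm cl}/\partial t_i$ form a basis of the zero modes. Up to a constant fixed by the coupling and the normalization of the measure, the one-loop weight is by definition
\[
dZ=e^{-S_{\rm cl}}\,\big[\det\ip{\partial_t\Phi_{\rm cl}}{\partial_t\Phi_{\rm cl}}\big]^{1/2}\,|\Det' O|^{-1/2}\,d^nt .
\]
We omit the phase due to the negative modes, which depends on the choice of integration contour. Expand $\partial\Phi_{\rm cl}/\partial t_i=\sum_jJ_{ij}\psi_j$ in the basis of Theorem~2. The determinant of overlaps cancels, and
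\begin{equation}
dZ=(4\pi)^{n/2}\,e^{-S_{\rm cl}-\mathcal W/2}\,\frac{|\det J|}{\sqrt{{\det}'(B^\dagger B)}}\;d^nt .
\label{weight}
\end{equation}
Thus the cancellation found in one dimension in~\cite{FFG} persists in these field theories. No overlap integral has to be computed.

As an example take the $SU(2)$ principal chiral model, whose target is $S^3$. Every nonconstant solution on the sphere is a branched covering of a great two-sphere~\cite{Calabi,Uhl}. It is described by the unit normal $\mathbf n\in S^3$ of that two-sphere and a rational function $f=p/q$ of degree $k$. We take $q$ monic of degree $k$ and use the other $2k+1$ coefficients $p_a$, $q_a$ as coordinates. We restrict to the dense open set where $\det B\ne0$. The fluctuation operator is the direct sum of a normal and a tangential part.

The normal part is $O_f$. Its three zero modes, the components of $\mathbf u$, are generated by tilting $\mathbf n$. By~\eqref{rational} it contributes a constant times
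\[
e^{-2\mathcal I}\,|\Res|^4\,|\det B|^{-1}\,d\mathbf n .
\]

The tangential part is $\db^\dagger\db$ on $f^*TS^2$, regarded as a real operator. By Serre duality its nonzero spectrum is that of $\Delta_h$ on $\mathcal O(-2k-2)$, with $h=(|p|^2+|q|^2)^2(1+|z|^2)^2$. Its zero modes are $z^a/(|p|^2+|q|^2)$ with $0\le a\le2k$, and their matrix of overlaps is $4\pi\Gamma[h]^T$. Equations~\eqref{S} and~\eqref{dirichlet} give $e^{S[h]}\propto e^{-2\mathcal I}|\Res|^{-4}$. The map $(\delta p,\delta q)\mapsto q\,\delta p-p\,\delta q$ has real Jacobian $|\Res|^2$. By~\eqref{dolb} the tangential factor is therefore a constant times $e^{-2\mathcal I}|\Res|^{-2}$. This is the Coulomb gas of~\cite{FFS,BL}.

Multiplying the two factors gives the one-loop measure of unitons of degree $k$,
\begin{equation}
dZ_k=C_k\,e^{-4\mathcal I}\,\frac{|\Res|^2}{|\det B|}\;d\mathbf n\,\prod_{a=0}^kd^2p_a\prod_{a=0}^{k-1}d^2q_a .
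\label{uniton}
\end{equation}
Here $B$ is the matrix~\eqref{Bf}, and $C_k$ does not depend on the moduli. The density is singular exactly where accidental zero modes appear. The Gaussian approximation fails there, although~\eqref{rational} remains valid.

\section{Conclusions}\label{s:concl}

We have carried the zero mode formulas of~\cite{FFG} over to partial differential operators in two dimensions. For every balanced operator on the sphere, Eq.~\eqref{main} gives $\Det' O$ in terms of the overlaps of the zero modes, a finite B\'ezout matrix and a local action. This covers all classical solutions on the sphere of all sigma models with compact symmetric targets, whereas the exact determinants of~\cite{FFS,BL} require self-duality. The overlaps drop out of the one-loop weight, and the result can be as explicit as Eq.~\eqref{uniton}.

The method does not cover arbitrary potentials or dimensions above two. In higher genus it requires a Frenet splitting, which we obtain when the uniton number is finite. For a general solution on a torus, the construction of section~\ref{s:split} gives a bundle $H$ of infinite rank. It would be interesting to find the analog of~\eqref{general} in that case.

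\begin{thebibliography}{99}
\bibitem{GY} I.~M. Gel'fand and A.~M. Yaglom, J. Math. Phys. \textbf{1} (1960) 48.
\bibitem{Forman} R. Forman, Invent. Math. \textbf{88} (1987) 447.
\bibitem{MT} A.~J. McKane and M.~B. Tarlie, J. Phys. A \textbf{28} (1995) 6931.
\bibitem{KM} K. Kirsten and A.~J. McKane, Ann. Phys. \textbf{308} (2003) 502.
\bibitem{FFG} G.~M. Falco, A.~A. Fedorenko and I.~A. Gruzberg, \emph{On functional determinants of matrix differential operators with multiple zero modes}, arXiv:1703.07329.
\bibitem{DK} G.~V. Dunne and K. Kirsten, \emph{Functional determinants for radial operators}, arXiv:hep-th/0607066.
\bibitem{Carosi} M. Carosi, \emph{On equivalent methods for functional determinants}, arXiv:2601.08686.
\bibitem{BFK} D. Burghelea, L. Friedlander and T. Kappeler, J. Funct. Anal. \textbf{107} (1992) 34.
\bibitem{FFS} V.~A. Fateev, I.~V. Frolov and A.~S. Schwarz, Nucl. Phys. B \textbf{154} (1979) 1.
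\bibitem{BL} B. Berg and M. L\"uscher, Commun. Math. Phys. \textbf{69} (1979) 57.
\bibitem{KK} V. Kalvin and A. Kokotov, \emph{Metrics of constant positive curvature with conical singularities, Hurwitz spaces, and $\det\Delta$}, arXiv:1612.08660.
\bibitem{DZ} A.~M. Din and W.~J. Zakrzewski, Nucl. Phys. B \textbf{174} (1980) 397.
\bibitem{Uhl} K. Uhlenbeck, J. Differential Geom. \textbf{30} (1989) 1.
\bibitem{DD} R. Dabrowski and G.~V. Dunne, \emph{Fractionalized non-self-dual solutions in the $CP^{N-1}$ model}, arXiv:1306.0921.
\bibitem{CDU} A. Cherman, D. Dorigoni and M. \"Unsal, \emph{Decoding perturbation theory using resurgence: Stokes phenomena, new saddle points and Lefschetz thimbles}, arXiv:1403.1277.
\bibitem{MR} S. Montiel and A. Ros, in Lecture Notes in Math. \textbf{1481} (Springer, 1991) 147.
\bibitem{EK} N. Ejiri and M. Kotani, Tokyo J. Math. \textbf{16} (1993) 37.
\bibitem{CHX} Q. Chen, S. Huang and X. Xu, \emph{Index, nullity and period forms for harmonic maps of finite uniton number into compact symmetric spaces}, arXiv:2612.43556.
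\bibitem{EW} S. Erdem and J.~C. Wood, J. London Math. Soc. (2) \textbf{28} (1983) 161.
\bibitem{Segal} G. Segal, \emph{Loop groups and harmonic maps}, in London Math. Soc. Lecture Note Ser. \textbf{139} (1989) 153.
\bibitem{CFTG} E. Corrigan, D.~B. Fairlie, S. Templeton and P. Goddard, Nucl. Phys. B \textbf{140} (1978) 31.
\bibitem{Gilkey} P.~B. Gilkey, \emph{Invariance Theory, the Heat Equation, and the Atiyah--Singer Index Theorem}, 2nd ed. (CRC Press, 1995).
\bibitem{Voros} A. Voros, Commun. Math. Phys. \textbf{110} (1987) 439.
\bibitem{Quillen} D. Quillen, Funct. Anal. Appl. \textbf{19} (1985) 31.
\bibitem{BGS} J.-M. Bismut, H. Gillet and C. Soul\'e, Commun. Math. Phys. \textbf{115} (1988) 301.
\bibitem{Weis} W.~I. Weisberger, Commun. Math. Phys. \textbf{112} (1987) 633.
\bibitem{Polyakov} A.~M. Polyakov, Phys. Lett. B \textbf{103} (1981) 207.
\bibitem{Calabi} E. Calabi, J. Differential Geom. \textbf{1} (1967) 111.
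\end{thebibliography}

\end{document}
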